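\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Linear stability of minimum entropy and the best log-concave noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, above a universal signal-to-noise ratio and in every dimension, products of exponential laws are exactly the isotropic log-concave noises of largest channel capacity. This follows from a dimension-free stability theorem: in a suitable orthonormal basis, the marginals of an isotropic log-concave vector are exponential up to a total error that is linear in its excess entropy. We also obtain a reverse entropy power inequality for $k$ summands which is sharp up to a term exponentially small in $k$.
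\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a random vector in $\R^n$ with density $f$ and entropy $h(N)=-\int f\log f$. It is called isotropic if it is centered with identity covariance, and log-concave if $-\log f$ is convex. The capacity of the channel with additive noise $N$ and power $P$ per coordinate is
\[
C_P(N)=\sup\{h(W+N)-h(N):\ W \text{ independent of } N,\ \E|W|^2\le nP\}.
\]
Among isotropic noises the Gaussian has the largest entropy and the smallest capacity, see \cite{Ihara}. Within the log-concave class one can ask for the opposite extreme.

For entropy the answer is known. Bobkov and Madiman \cite{BM} related the question to the slicing problem. On the line, after the work of \cite{MK,MNT}, Melbourne, Nayar and Roberto \cite{MNR} showed that the minimum is attained by the exponential law. Fradelizi and Mar\'in Sola \cite{FM} proved that the same statement in all dimensions is equivalent to the strong slicing conjecture, and a recent preprint of OpenAI \cite{O} establishes it: every isotropic log-concave $N$ satisfies
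\begin{equation}\label{eq:min}
\delta(N):=h(N)-n\ge0 .
\end{equation}
Equality holds exactly for orthogonal images of $(\cE_1-1,\dots,\cE_n-1)$. Here and below $\cE,\cE_1,\cE_2,\dots$ are independent with density $e^{-y}\mathbf 1_{[0,\infty)}(y)$.

As in \cite{MNR}, inequality \eqref{eq:min} gives $C_P(N)\le\frac n2\log(1+P)+\frac n2\log\frac{2\pi}e$. This estimate treats the output as Gaussian, and it does not identify the best noise at any finite $P$. Our first theorem does.

\begin{thm}\label{thm:cap}
There is a universal constant $P_0\ge1$ such that for every $n$, every isotropic log-concave $N$ in $\R^n$ and every $P>P_0$,
\[
C_P(N)\le n\,C_P(\cE)-\Big(1-\frac{P_0}P\Big)\delta(N).
\]
In particular $C_P(N)\le nC_P(\cE)$, with equality if and only if $N$ is an orthogonal image of $(\cE_1-1,\dots,\cE_n-1)$.
\end{thm}

Since $P_0$ does not depend on the block length $n$, the theorem covers noise with memory. For $P>P_0$ no white log-concave noise process allows a higher rate than independent exponential noise.

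The difficulty lies with noises close to the extremal one. Such a noise loses only $\delta(N)$ through its own entropy, and one must show that it gains less at the output. An estimate of order $\sqrt{\delta(N)}$ for the gain is of no use, so we need stability with a linear rate. For a real log-concave $X$ with mean one, variance one and density $f$, put
\[
m_X=f+f',\qquad \e(X)=\int y^2\dd|m_X|(y),
\]
where $f'$ is the distributional derivative. The law of $X$ is the convolution of the signed measure $m_X$ with the law of $\cE$, and $m_\cE$ is the unit mass at $0$. Thus $\e(X)$ measures how far $X$ is from being exponential.

\begin{thm}\label{thm:main}
There is a universal constant $K$ such that for every isotropic log-concave $N$ in $\R^n$ there is an orthonormal basis $\theta_1,\dots,\theta_n$ with
\[
\sum_{i=1}^n\e\big(1+\ip N{\theta_i}\big)\le K\,\delta(N).
\]
\end{thm}

\noindent The order is optimal: for an exponential law truncated at a large level $b$ and then standardized, both sides are of order $b^2e^{-b}$. On the line, Ky and Dang \cite{KD} proved linear stability of \eqref{eq:min} in total variation. In higher dimensions the closest result is a remainder estimate in \cite{O}, used there to find the equality cases. It is the starting point of our proof, and we quote it as Theorem \ref{thm:O}.

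Theorem \ref{thm:main} also bears on reverse entropy power inequalities.

\begin{cor}\label{cor:epi}
There are universal constants $C,c>0$ such that for $k\ge2$ and i.i.d.\ log-concave vectors $N_1,\dots,N_k$ in $\R^n$,
\[
h(N_1+\dots+N_k)-h(N_1)\le n\big(h(\cE_1+\dots+\cE_k)-h(\cE_1)+Ce^{-ck}\big).
\]
\end{cor}

\noindent Inequality \eqref{eq:min} alone gives this with an error asymptotic to $1/(3k)$. For $k=2$ it is conjectured that no error term is needed, see \cite{HSTV,KD}, and this is proved for $n=1$ in \cite{KD}. We do not settle that conjecture. We also do not compute $P_0$, and we do not know whether exponential noise remains the best for small $P$.

We write $a\lesssim b$ or $a=O(b)$ for estimates with universal constants, and $C,c$ denote positive universal constants.

\section{Applications}

Let $X$ be log-concave with mean one, variance one and density $f=e^{-V}$, and write $m=m_X=m_+-m_-$ and $\e=\e(X)$. Integration by parts gives
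\begin{equation}\label{eq:moments}
\int\dd m=1,\qquad\int y\dd m=\int y^2\dd m=0,\qquad\text{so}\qquad\int y^2\dd m_\pm=\frac\e2 .
\end{equation}
Inside the support $m=(1-V')f$, where the right derivative $V'$ is nondecreasing. There may also be a positive atom at the left endpoint and a negative one at the right endpoint. Since $f$ is unimodal and $f(y)\lesssim e^{-c|y|}$,
\begin{equation}\label{eq:tail}
|m|(\{|y|\ge b\})\lesssim e^{-cb}\quad(b\ge0),\qquad\text{and hence}\qquad\e\lesssim1 .
\end{equation}

\subsection{Additive noise channels}
We first show that an exponential channel can simulate a degraded version of the channel with noise $X$, at a cost of $O(\e)$ in power.

\begin{lem}\label{lem:sim}
If $\e\le1/100$, there are random variables $\xi,\xi'$, independent of $X$ and $\cE$, such that $X+\xi$ and $\cE+\xi'$ have the same law and $\Var\xi'\lesssim\e$.
\end{lem}

\begin{proof}
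We may assume $\e>0$. Clearly $m_-([\frac12,\infty))\le4\e$. If $m_-$ charges $(-\infty,\frac12)$, its mass there is at most $V'(\frac12)-1$, and
\[
\e\ge(V'(\tfrac12)-1)\,\E X^2\mathbf 1_{X>1/2}\ge\tfrac14(V'(\tfrac12)-1).
\]
Hence $\nu=6m_-$ has mass $p\le48\e<\frac12$.

Let $g$ be the density proportional to $e^{-|y|/\sqrt\e}$. By \eqref{eq:moments} we have $m_+([-\sqrt\e,\sqrt\e])\ge\frac12$, so $m_+*g\ge g/(2e)\ge g/6$. Let $\xi$ have the compound geometric law
\[
\varrho=(1-p)\sum_{j\ge0}g*\nu^{*j}.
\]
Then $\E\xi^2\lesssim\e+\int y^2\dd\nu\lesssim\e$. Moreover $m_+*\varrho\ge\varrho/6\ge\nu*\varrho/6=m_-*\varrho$. So $m*\varrho$ is a probability measure, and by \eqref{eq:moments} it has the same variance as $\varrho$. We take it as the law of $\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $H(P)=\sup\{h(W+\cE):\Var W\le P\}=C_P(\cE)+1$. This function is nondecreasing, and mixing centered inputs shows that it is concave. Also
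\[
\tfrac12\log(2\pi eP)\le H(P)\le\tfrac12\log(2\pi e(P+1)).
\]
Comparing $H(P)$ with $H(P/2)$, we see that the right derivative of $H$ at $P\ge1$ is at most $2/P$.

We claim that for every real $W$ independent of $X$,
\begin{equation}\label{eq:scalar}
h(W+X)\le H(\Var W+C\e).
\end{equation}
If $\e\le1/100$, this follows from $h(W+X)\le h(W+X+\xi)=h(W+\xi'+\cE)$. Otherwise we use $h(W+X)\le\frac12\log(2\pi e(\Var W+1))\le H(\Var W+1)$.

Now let $W$ be an input in $\R^n$ with $\E|W|^2\le nP$, and take coordinates in the basis of Theorem \ref{thm:main}. Subadditivity of entropy, \eqref{eq:scalar} and concavity give
\[
h(W+N)\le\sum_ih(W_i+N_i)\le nH\Big(P+\frac{CK\delta(N)}n\Big)\le nH(P)+\frac{2CK}P\,\delta(N).
\]
Subtracting $h(N)=n+\delta(N)$ proves the inequality. If $C_P(N)=nC_P(\cE)$ then $\delta(N)=0$, and the equality case of \eqref{eq:min} applies. Conversely, for exponential noise the value $nC_P(\cE)$ is approached by inputs with independent coordinates.
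\end{proof}

The same conclusion holds for Gaussian inputs.

\begin{cor}
If $N$ is isotropic and log-concave, $Z$ is an independent standard Gaussian vector and $P\ge K/2$, then
\[
h(N+\sqrt PZ)-h(N)\le n\big(h(\cE+\sqrt PZ_1)-h(\cE)\big).
\]
\end{cor}

\begin{proof}
Let $e^{-\psi}$ be the density of $\cE+\sqrt PZ_1$ and let $\Psi(y)=\E\psi(y+\cE+\sqrt PZ_1)$. Then $0\le\Psi''\le1/P$, so by Gibbs' inequality and \eqref{eq:moments},
\[
h(X+\sqrt PZ_1)\le\int\Psi\dd m\le h(\cE+\sqrt PZ_1)+\frac\e{2P}.
\]
Sum this over the marginals given by Theorem \ref{thm:main}.
\end{proof}

\subsection{Reverse EPI}

\begin{proof}[Proof of Corollary \ref{cor:epi}]
Let $g_k$ be the density of $\Gamma_k=\cE_1+\dots+\cE_k$. Put $\psi=-\log g_k$ on $[k/2,\infty)$, and continue it to the left by its quadratic Taylor polynomial at $k/2$. Since $(-\log g_k)''(s)=(k-1)/s^2$, we have $\psi\le-\log g_k$, and $\psi''$ is $16k^{-2}$-Lipschitz. Since $\psi'(k/2)\le0$ and $g_k(k/2)$ is exponentially small, $\int e^{-\psi}\le1+Ce^{-ck}$.

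Let $S$ be a sum of $k$ independent copies of $X$, and replace them one at a time by exponentials. Each replacement changes $\E\psi(S)$ by $\int(\Psi(y)-\Psi(0))\dd m$, where $\Psi$ is an average of translates of $\psi$. By Taylor's formula, \eqref{eq:moments} and \eqref{eq:tail}, for every $b>0$,
\[
\E\psi(S)-\E\psi(\Gamma_k)\le\frac3k\int|y|^3\dd|m|\le\frac{3b}k\,\e+Ce^{-cb}.
\]
With $b=k/(6K)$ we get $h(S)\le\E\psi(S)+\log\int e^{-\psi}\le h(\Gamma_k)+\e/(2K)+Ce^{-ck}$. By affine invariance we may take $N_1$ isotropic. Summing over the marginals given by Theorem \ref{thm:main},
\[
h(N_1+\dots+N_k)\le nh(\Gamma_k)+\tfrac12\delta(N_1)+Cne^{-ck},
\]
and it remains to subtract $h(N_1)=n+\delta(N_1)$.
\end{proof}

\section{Reductions}

The aim of this section is Proposition \ref{prop:diag}, which says that the Gaussian transport to $N$ is nearly a product map. The constant in it must not depend on the dimension.

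We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $\|F\|^2=\E|F(x)|^2$ for $x$ standard Gaussian in $\R^n$. Scalar functions act on symmetric matrices spectrally. In an eigenbasis, the derivative of $A\mapsto u(A)$ multiplies entries by the divided differences $u[a_i,a_j]$. In particular this map has the same Lipschitz constant as $u$.

A tensor $X=(X_{ijr})$, symmetric in $i,j$, has slices $X_r=(X_{ijr})_{ij}$, and we associate with it
\[
X_u=\sum_ru_rX_r,\qquad L(x)=X_x,\qquad B=\sum_rX_r^2 .
\]
A matrix $Z$ acting on the $j$-th index of a tensor is written $Z_{(j)}$. Thus $|Z_{(1)}X|^2=\tr(ZBZ^T)$. For an orthogonal projection $Q$ we put $Q^\perp=I-Q$.

\subsection{Gaussian transport}
Call $N$ regular if its density is $e^{-V}$ with $V$ smooth and $c_-I\le D^2V\le c_+I$ for some $c_\pm>0$. Every isotropic log-concave vector is a limit in law of regular isotropic ones with converging entropies \cite[Appendix A.2]{KM}. The functional $\e$ is lower semicontinuous in law, being the supremum of $\E[g(X)-g'(X)]$ over $g\in C_c^\infty$ with $|g(y)|\le y^2$. By compactness of the orthogonal group, it suffices to prove Theorem \ref{thm:main} for regular $N$. We fix such an $N$ and write $\delta=\delta(N)$.

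Let $\Phi$ be the Gaussian distribution function and put
\[
t(a)=-\log\Phi(-a),\qquad q=t',\qquad d(a)=q(a)-a .
\]
The map $t$ sends the Gaussian law to the exponential law. The inverse Mills ratio $q$ is a bijection of $\R$ onto $(0,\infty)$ with $q'=qd\in(0,1)$ and $q''>0$, see \cite{Sam}. In particular $d>0$ and $d'=qd-1\in(-1,0)$.

\begin{thm}[{\cite[Sections 2 and 3]{O}}]\label{thm:O}
There is a positive definite matrix $\Sigma$ for which the Brenier map $T$ from the standard Gaussian measure to the law of $\Sigma^{1/2}N$ has the following properties. Its Jacobian $J$ is smooth, has spectrum in a compact subset of $(0,\infty)$, and $\|\partial J\|<\infty$. The field $A=q^{-1}(J)$ has mean zero, and the tensor with slices $X_r=\E[x_rA]$ satisfies
\begin{equation}\label{eq:O}
\|A-L\|^2+\tr\min\{(B-I)^2,1\}\lesssim\delta .
\end{equation}
\end{thm}

\noindent The estimate in \cite{O} is $2\delta\ge\frac1{500}\|A-L\|^2+\frac1{1000}\tr\omega(B)$, with an explicit $\omega(\lambda)\gtrsim\min\{(\lambda-1)^2,1\}$.

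We also use the twice differentiated Monge--Amp\`ere equation, see \cite[Section 2]{O} or \cite[Section 2 and Appendix A.1]{KM}. Let $F\ge0$ be a constant matrix or a smooth function of $J$. Testing that equation against $F$ and dropping the nonnegative term with the Hessian of the potential gives
\begin{equation}\label{eq:MA}
\E\tr F\ge\E\sum_{i,j}F_{ij}\tr(J^{-1}\partial_iJ\,J^{-1}\partial_jJ)+\E\sum_{r,s}(J^{-1})_{rs}\tr(\partial_rF\,\partial_sJ).
\end{equation}
Since $J$ is a Hessian, the tensor $\partial J=(\partial_rJ_{ij})$ is fully symmetric.

\subsection{Almost commuting slices}

\begin{lem}\label{lem:large}
Let $\Pi=\mathbf 1_{B>2}$. Then $\tr(\Pi B)\lesssim\delta$.
\end{lem}

\begin{proof}
Let $u$ run through an orthonormal basis of the range of $\Pi$, and put $x_u=\ip xu$. By \eqref{eq:O} there are $O(\delta)$ such vectors. Inequality \eqref{eq:MA} with $F=uu^T$, together with $(\log[\lambda,\lambda'])^2\le1/(\lambda\lambda')$, gives $\|\partial_u\log J\|\le1$. The function $a_-=\min(a,0)$ is a Lipschitz function of $\log q(a)$, because $(\log q)'=d\ge d(0)$ on the negative half-line. Hence $|\E x_uA_-|=|\E\partial_uA_-|\lesssim1$. On the other hand $\E x_uL_-=X_u/2$ by parity. Bessel's inequality gives
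\[
\sum_u|X_u|^2\lesssim\rk\Pi+\|A_--L_-\|^2\lesssim\delta .
\]
Let $\bar\Theta=\E\,\partial J$, so that $\bar\Theta_u=\E x_uJ$. Since $|\E x_uq(L)|=|\E\partial_uq(L)|\le|X_u|$ and $\|J-q(L)\|^2\lesssim\delta$, Bessel's inequality also gives $\sum_u|\bar\Theta_u|^2\lesssim\delta$. By symmetry of $\bar\Theta$ this sum equals $\sum_r|\bar\Theta_r\Pi|^2$. Finally $a(q(a)-q(-a))\ge q'(0)a^2$, and $L$ is odd, so
\[
\tr(\Pi B)\lesssim\E\tr(\Pi Lq(L))=\sum_r\tr(\Pi X_r\bar\Theta_r)+\E\tr\big(\Pi L(q(L)-J)\big)\lesssim\sqrt{\delta\tr(\Pi B)}.\qedhere
\]
\end{proof}

For a fully symmetric tensor $X$ put
\[
\Delta(X)=|B-I|^2+\sum_{r,s}|[X_r,X_s]|^2 .
\]

\begin{lem}\label{lem:comm}
There is a fully symmetric tensor $X$ with $B\le8I$ and $\|A-L\|^2+\Delta(X)\lesssim\delta$.
\end{lem}

\begin{proof}
Call a tensor adapted if $B\le8I$ and $\|A-L\|^2+|B-I|^2\lesssim\delta$. Replace the slices in Theorem \ref{thm:O} by $\Pi^\perp X_r\Pi^\perp$. By Lemma \ref{lem:large} this moves the tensor by $O(\sqrt\delta)$. The new $B$ is obtained from $\Pi^\perp B$ by subtracting a matrix between $0$ and $2I$ of trace at most $\tr(\Pi B)$. So the new tensor is adapted, with $B\le2I$.

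Let $\sigma$ exchange the last two indices. For an adapted $X$ put
\[
a=(1-\sigma)X,\qquad c(x)=(L_{(2)}-L_{(3)})X .
\]
The operators $\mathbf L=(L_{(1)},L_{(2)},L_{(3)})$ commute, and $\partial q(L)=q[L_{(1)},L_{(2)}]X$. Therefore
\[
(1-\sigma)\partial q(L)=q[L_{(1)},L_{(3)}]\,a+q[\mathbf L]\,c,
\]
where $q[\mathbf L]$ is the second divided difference. Both divided differences are strictly positive functions. Recall that $(1-\sigma)\partial J=0$, and that the Gaussian divergence of a field $Z$ has norm at most $\|Z\|+\|\partial Z\|$. Integrating by parts against $q(L)-J$, we get for every tensor field $Z$
\begin{equation}\label{eq:curl}
\E\ip{q[L_{(1)},L_{(3)}]\,a+q[\mathbf L]\,c}{Z}\lesssim\sqrt\delta\,(\|Z\|+\|\partial Z\|).
\end{equation}

We record two estimates. First, Duhamel's formula and $B\le8I$ give $\sum_r|(\partial_re^{isL})v|^2\le8s^2|v|^2$. By Fourier inversion, for $\psi\in C_c^\infty(\R^3)$ and every tensor $v$,
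\[
\sum_r|(\partial_r\psi(\mathbf L))v|^2\le C_\psi|v|^2 .
\]
Second, $\|L_{(j)}a\|^2\le8|a|^2$, and $\|L_{(j)}c\|^2\le24\|c\|^2$ by Wick's formula. Fix an even $\chi\in C_c^\infty(\R^3)$ with $\chi\ge0$ and $\chi=1$ on the ball of radius $12$. By Chebyshev's inequality,
\[
\E\ip a{\chi(\mathbf L)a}\ge\tfrac12|a|^2,\qquad\E\ip c{\chi(\mathbf L)c}\ge\tfrac12\|c\|^2 .
\]

Take $Z=\chi(\mathbf L)q[\mathbf L]^{-1}a$ in \eqref{eq:curl}. The term $\E\ip c{\chi(\mathbf L)a}$ vanishes by parity. We obtain $|a|^2\lesssim\sqrt\delta\,|a|$, so the symmetrization $X'$ of $X$ satisfies $|X'-X|^2\lesssim\delta$. Let $\Pi'=\mathbf 1_{B(X')>8}$. Then $|\Pi'_{(1)}X|\le\sqrt{2\rk\Pi'}\le\frac12|\Pi'_{(1)}X'|$, whence $|\Pi'_{(1)}X'|\le2|X'-X|$. Compressing $X'$ by $I-\Pi'$ in all three indices therefore gives a symmetric tensor with $B\le8I$ within $O(\sqrt\delta)$ of $X$. It is adapted.

For this last tensor $a=0$ and $\|c\|^2=\|\partial c\|^2=\sum_{r,s}|[X_r,X_s]|^2$. Taking $Z=\chi(\mathbf L)c$ in \eqref{eq:curl} gives $\|c\|^2\lesssim\sqrt\delta\,\|c\|$.
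\end{proof}

\subsection{Finding the basis}
A symmetric tensor with commuting slices is orthogonally decomposable, see \cite{BDHR}. We need a quantitative version of this fact.

\begin{prop}\label{prop:round}
If $X$ is fully symmetric and $B\le8I$, there is an orthonormal basis with $|X-\sum_i\theta_i^{\otimes3}|^2\lesssim\Delta(X)$.
\end{prop}

The main point is to find one basis vector. Repeated halving of the space would accumulate errors over $\log n$ steps. We avoid this by a minimal rank selection, modeled on Kun's decomposition of graphs into expanders \cite{Kun}.

\begin{lem}\label{lem:one}
For every $\tau>0$ there is $c_\tau>0$ with the following property. If $X$ is fully symmetric, $B\le8I$, $W\ge0$ is a matrix and $\Delta(X)+\tr W\le c_\tau n$, then some unit vector $u$ satisfies $|X_u-uu^T|^2+\ip{Wu}u\le\tau^2$.
\end{lem}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\Delta(X)+\tr W=o(n)$. All $o(\cdot)$ terms refer to this sequence. For a matrix $Z$ put
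\[
\cT Z=\sum_rX_rZX_r,\qquad\cL Z=BZ+ZB-2\cT Z,\qquad\cut(Z)=\ip Z{\cL Z}=\sum_r|[X_r,Z]|^2 .
\]
The operator $\cL$ is positive semidefinite, of norm $O(1)$. For $Z\ge0$ with eigenvalues $z_i$, a computation in its eigenbasis gives the Cheeger inequality
\begin{equation}\label{eq:cheeger}
\int_0^\infty\cut(\mathbf 1_{Z^2>s})\dd s=\sum_{i,j,r}|z_i^2-z_j^2|X_{ijr}^2\lesssim|Z|\sqrt{\cut(Z)} .
\end{equation}
Since $\int_0^\infty\rk\mathbf 1_{Z^2>s}\dd s=|Z|^2$, the range of a nonzero $Z\ge0$ with $\cut(Z)=o(|Z|^2)$ carries a projection $Q\ne0$ with $\cut(Q)=o(\rk Q)$. If instead $Z$ is antisymmetric, then $|(Z_{(i)}+Z_{(j)})X|^2=\cut(Z)$ for each pair $i\ne j$, by symmetry of $X$. The triangle inequality gives
\begin{equation}\label{eq:anti}
\tr(ZBZ^T)=|Z_{(1)}X|^2\le\tfrac94\cut(Z).
\end{equation}

Write $X_sX_r=H_{sr}+D_{sr}$ with $H_{sr}=\sum_lX_{srl}X_l$. Then $D_{sr}e_l=[X_s,X_l]e_r$. We collect all errors in the positive semidefinite matrix
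\[
\Omega=W+(B-I)^2+\cT((B-I)^2)+\sum_lX_{(B-I)e_l}^2+\sum_{s,r}\big(D_{sr}^TD_{sr}+[X_s,X_r]^T[X_s,X_r]\big).
\]
Its trace is $O(\Delta(X)+\tr W)$, so $\tr\Omega\le\beta^2n$ for some $0<\beta=o(1)$. Let $G=\mathbf 1_{\Omega\le\beta}$. Then $\tr G^\perp\le\beta n$, and $\tr(\Omega Q)\le\beta\rk Q$ for all projections $Q\le G$.

\smallskip
\emph{Step 1. If $0\ne Q\le G$ has rank $p$ and $\cut(Q)=o(p)$, there is a projection $0\ne Q'\le Q$ of rank at most $p/2$ with $\cut(Q')=o(\rk Q')$.}

The compression of $X$ by $Q$ in all three indices has squared norm $\tr(QB)-O(\cut(Q))=(1+o(1))p$. If $Q=uu^T$, then $|X_u|$ and $|\ip{X_uu}u|$ both tend to one and $\ip{Wu}u\le\beta$. Then $u$ or $-u$ satisfies the conclusion of the lemma. Hence $p\ge2$.

Let $s$ run through an orthonormal basis of the range of $Q$, and put $v_s=\tr(QX_sQ)$. Pairing the compressed tensor with the symmetrization of $v\otimes Q$ gives $|v|^2\le\frac{p+2}3\sum_s|QX_sQ|^2$. So the scalar parts of the matrices $QX_sQ$ carry at most $\frac{p+2}{3p}\le\frac23$ of their total squared norm. Let $\mu_s$ be a median of the $p$ eigenvalues of $QX_sQ$ on the range of $Q$, and let $Z_s=QX_sQ-\mu_sQ$. Then $\sum_s|Z_s|^2\ge p/4$ and $\sum_s\mu_s^2\lesssim1$. By the Leibniz rule for commutators,
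\[
\sum_s\cut(Z_s)\lesssim\cut(Q)+\tr(\Omega Q)=o(p).
\]
Thus the positive or negative part $Z$ of some $Z_s$ is nonzero and has $\cut(Z)=o(|Z|^2)$. Its rank is at most $p/2$, and we apply \eqref{eq:cheeger}.

\smallskip
\emph{Step 2. There is a universal $\eta\in(0,\frac1{10})$ such that for every $Q\le G$ of rank $p$ with $\cut(Q)\le\eta p$ there is a projection $S$ with}
\begin{equation}\label{eq:improve}
|S-Q|^2\le p/100,\qquad\cut(S)+|(B-I)S|^2\lesssim\beta^{1/4}p .
\end{equation}

We have $\sum H_{sr}QH_{sr}=\sum B_{ll'}X_lQX_{l'}$, and so
\[
\cT^2Q-\cT Q=\sum_{s,r}D_{sr}Q(X_sX_r)^T+\sum_{s,r}H_{sr}QD_{sr}^T+\sum_lX_{(B-I)e_l}QX_l .
\]
Apply to each sum the inequality $|\sum_\alpha U_\alpha V_\alpha^T|^2\le\|\sum_\alpha V_\alpha V_\alpha^T\|_{\rm op}\sum_\alpha|U_\alpha|^2$. Both $\sum X_sX_r^2X_s$ and $\sum H_{sr}^2$ are at most $64I$, so we get $|\cT^2Q-\cT Q|^2\lesssim\tr(\Omega Q)\le\beta p$.

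Put $Z=\cT Q$, so that $0\le Z\le8I$ and $\tr((B-I)^2Z)\le\tr(\Omega Q)\le\beta p$. It follows that $|\cL Z|^2\lesssim\beta p$ and $\cut(Z)\lesssim\sqrt\beta\,p$. Also $|\cL Q|^2\lesssim\eta p$ gives $|Z-Q|^2\lesssim(\eta+\beta)p$. By \eqref{eq:cheeger}, some $S=\mathbf 1_{Z>s}$ with $s\in[\frac12,\frac34]$ has $\cut(S)\lesssim\beta^{1/4}p$. We have $S\le2Z$, and expanding in eigenbases of $Z$ and $Q$ gives $|S-Q|\le4|Z-Q|$. This proves \eqref{eq:improve} if $\eta$ is small enough.

\smallskip
\emph{Step 3. Admissible projections.} Given $0\le R\le I$, call a projection $Q\ne0$ admissible for $R$ if
\[
Q\le G,\qquad Q(I-R)Q\le\eta Q,\qquad\cut(Q)\le\eta\rk Q .
\]
The first two conditions pass to subprojections. For $0\le Y\le I$ put
\[
e_R(Y)=\cut(Y)+\tr(YG^\perp)+\tr(Y(I-R)).
\]
If $Y\ne0$ and $e_R(Y)=o(|Y|^2)$, there is an admissible $Q$ with $\rk Q\le\rk Y$ and $\cut(Q)=o(\rk Q)$. Indeed, let $G'=G-\mathbf 1_{G(I-R)G>\eta}$. Then $\tr(Y(I-G'))\lesssim e_R(Y)/\eta$. Hence $|G'YG'-Y|=o(|Y|)$, and \eqref{eq:cheeger} applies to $G'YG'$.

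\smallskip
\emph{Step 4. The selection.} Put $R_0=I$. While $\tr R_j\ge n/2$, choose $Q_j$ admissible for $R_j$ and of minimal rank $p_j$. We check below that one exists. Take $S_j$ from Step 2 and set
\[
R_{j+1}=S_j^\perp R_jS_j^\perp,\qquad Y_j=S_jR_jS_j,\qquad Z_j=[S_j,R_j].
\]
By \eqref{eq:improve}, $\rk S_j<2p_j$ and $\tr Y_j\ge(|R_j^{1/2}Q_j|-|S_j-Q_j|)^2\ge p_j/2$. Since $\tr R_{j+1}=\tr R_j-\tr Y_j$, we have $\sum p_j\le2n$.

Split $X_r=X_r'+X_r''$ into its diagonal and off-diagonal blocks relative to $S_j$. Then $\sum_r|X_r''|^2=\cut(S_j)$ and $X_r''=S_jX_r''+X_r''S_j$. For any contraction $Z$, the Cauchy--Schwarz inequality bounds the cross term $\sum_r\ip{X_r''}{[[X_r',Z],Z^T]}$ by $O(\sqrt{p_j\cut(S_j)})$. Therefore
\[
\cut(Z)=\sum_r|[X_r',Z]|^2+O(\beta^{1/8}p_j).
\]
The sum on the right is additive over the four blocks of $Z$, so
\[
\cut(R_{j+1})+\cut(Y_j)+\cut(Z_j)\le\cut(R_j)+O(\beta^{1/8}p_j).
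\]
At any stage $l$ we get $\cut(R_l)+\sum_{j<l}(\cut(Y_j)+\cut(Z_j))=o(n)$. By \eqref{eq:improve},
\[
\tr(Z_jBZ_j^T)\ge|S_j^\perp R_jS_jB^{1/2}|^2\ge\tfrac12|Z_j|^2-O(\beta^{1/8}p_j),
\]
and \eqref{eq:anti} yields $\sum_{j<l}|Z_j|^2=o(n)$. Next,
\begin{gather*}
\tr(R_{j+1}-R_{j+1}^2)+\tr(Y_j(I-R_j))=\tr(R_j-R_j^2)+|Z_j|^2,\\
\tr(R_{j+1}G^\perp)+\tr(Y_jG^\perp)\le\tr(R_jG^\perp)+O(\sqrt{p_j}\,|Z_j|).
\end{gather*}
Summing these relations, we obtain, uniformly in $l$,
\[
e_{R_l}(R_l)+\sum_{j<l}e_{R_j}(Y_j)=o(n).
\]
If $\tr R_l\ge n/2$ then $|R_l|^2\ge n/4$, so by Step 3 the process can continue.

When the process stops, $\sum p_j\ge n/4$. Since $|Y_j|^2\ge p_j/8$, some $j$ has $e_{R_j}(Y_j)=o(|Y_j|^2)$. Step 3 followed by Step 1 produces a projection admissible for $R_j$ of rank at most $\frac12\rk S_j<p_j$. This contradicts the minimality of $p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
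Write $\Delta=\Delta(X)$, and let $\tau>0$ be a small universal constant. Choose $0\le p\le n$ and orthonormal $u_1,\dots,u_p$ maximizing $\sum_{i\le p}(\tau^2-|K_i|^2)$, where $K_i=X_{u_i}-u_iu_i^T$. Then $|K_i|\le\tau$, and $\cJ=\sum|K_i|^2$ is minimal among orthonormal $p$-tuples. We first show that $\cJ\lesssim\Delta$.

Put $z_i=K_iu_i$, $w_i=X_{u_i}u_i=u_i+z_i$ and $A_i=X_{u_i}^2-X_{w_i}$. Since $A_ie_s=[X_{u_i},X_s]u_i$, we have $\sum|A_i|^2\le\Delta$. Expanding the square,
\[
K_i':=X_{w_i}-w_iw_i^T=K_i^2-z_iz_i^T-A_i,\qquad\text{so}\qquad\sum|K_i'|^2\lesssim\Delta+\tau^2\cJ .
\]
The vectors $w_i$ are the images of the orthonormal matrices $u_iu_i^T$ under a linear map of norm at most $\sqrt8$. So their Gram matrix $g$ has operator norm $O(1)$. The same holds for the Gram matrices of $(X_{w_i})$ and, by Schur's bound, of $(w_iw_i^T)$. The identity
\[
g_{ij}-g_{ij}^2=\ip{K_i'}{X_{w_j}}+\ip{w_iw_i^T}{K_j'}-\ip{(B-I)w_i}{w_j}
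\]
therefore gives $\sum(g_{ij}-g_{ij}^2)^2\lesssim\Delta+\tau^2\cJ$. All entries of $g-I$ are at most $3\tau$ in absolute value, so $|g-I|^2\lesssim\Delta+\tau^2\cJ$. Polar decomposition gives orthonormal $u_i'$ with $\sum|u_i'-w_i|^2\le|g-I|^2$. By minimality,
\[
\cJ\le\sum|X_{u_i'}-u_i'u_i'^T|^2\le C(\Delta+\tau^2\cJ),
\]
with $C$ independent of $\tau$. Fixing $\tau$ small gives $\cJ\lesssim\Delta$.

Let $X^0=\sum u_i^{\otimes3}$, and let $X^1$ be the compression of $X$ to the orthogonal complement of the $u_i$. Then $|X-X^0-X^1|^2\le3\cJ$. The function $\sqrt{\Delta(\cdot)}$ is $O(1)$-Lipschitz on symmetric tensors with $B\le8I$. So, viewing $X^1$ as a tensor on the complement, $\Delta(X^1)=\Delta(X^0+X^1)\lesssim\Delta$. On the complement define $W$ by $\ip{Wu}u=|X_u-X^1_u|^2$. Then $\tr W\le3\cJ\lesssim\Delta$.

If $n-p$ exceeded a large multiple of $\Delta$, Lemma \ref{lem:one} with $\tau/2$ would give a unit vector $u$ in the complement with $|X_u-uu^T|<\tau$, contrary to maximality. So $n-p\lesssim\Delta$. Since $|X^1|^2\le8(n-p)$, any completion of $(u_i)$ to an orthonormal basis will do.
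\end{proof}

Apply Proposition \ref{prop:round} to the tensor of Lemma \ref{lem:comm}, and use the resulting basis as coordinates in both the source and the target of $T$. Realize $N$ as $\Sigma^{-1/2}T(x)$, and put
\[
D=\diag(x_1,\dots,x_n),\qquad T^0=(t(x_i)-1)_{i\le n}.
\]

\begin{prop}\label{prop:diag}
We have $\|A-D\|^2+\|T-T^0\|^2+|\Sigma^{1/2}-I|^2+\|N-T^0\|^2\lesssim\delta$.
\end{prop}

\begin{proof}
The first term is bounded by the choice of basis. By the Gaussian Poincar\'e inequality, $\|T-T^0\|\le\|q(A)-q(D)\|\le\|A-D\|$. Since $N$ and $T^0$ are isotropic, their cross-covariance is a contraction. Hence
\[
\|T-T^0\|^2\ge\tr\Sigma+n-2\tr\Sigma^{1/2}=|\Sigma^{1/2}-I|^2=\|T-N\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:diag} controls squared distances. For a quantity that is linear in $A-D$ it gives only $O(\sqrt{n\delta})$. To reach $O(\delta)$ we proceed in three steps. We expand the entropy to first order. We then use log-concavity to give a sign to a nearby first-order term. Finally we recognize the difference of the two as a functional of the marginals which dominates $\e$.

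\subsection{Linearization}
Let $\alpha_j,v_j$ be the eigenvalues and unit eigenvectors of $A$. Define a measure $\pi$ on pairs $(\alpha,a)\in\R^2$ by
\[
\int\varphi\dd\pi=\E\sum_{i,j}\varphi(\alpha_j,x_i)\ip{v_j}{e_i}^2 .
\]
Then $\int u(\alpha)v(a)\dd\pi=\E\tr(u(A)v(D))$. In particular the second marginal of $\pi$ is $n$ times the Gaussian law, and $\int(\alpha-a)^2\dd\pi=\|A-D\|^2\lesssim\delta$. We have
\begin{equation}\label{eq:taylor}
\int v(a)\big(u(\alpha)-u(a)\big)\dd\pi=\int v(a)u'(a)(\alpha-a)\dd\pi+O(\delta)
\end{equation}
in two situations. The first is that $v$ and $u''$ are bounded. The second is that $|v(a)|\lesssim1+|a|$, $|u'|\lesssim1$ and $|u''(a)|\lesssim(1+|a|)^{-1}$. In the second case one uses the bound on $u''$ when $|\alpha-a|\le(1+|a|)/2$ and the bound on $u'$ otherwise. It applies to $u=q$.

For a function $R=R(y)$ on $[0,\infty)$ put
\[
\ell(R)=\int R(t(a))\,d(a)\,(\alpha-a)\dd\pi .
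\]
Suppose that $R$ is smooth, $R(0)=0$ and $|R'|\lesssim1$. Then $v=R(t)/q$ satisfies $|v(a)|\lesssim1+|a|$ and $av-v'=(R-R')(t)$. Gaussian integration by parts and \eqref{eq:taylor} give
\begin{equation}\label{eq:lin}
\sum_i\E\big[(R-R')(t(x_i))\,(T_i-T^0_i)\big]=\int v(a)\big(q(\alpha)-q(a)\big)\dd\pi=\ell(R)+O(\delta).
\end{equation}
With $R(y)=y$ this shows that $\frac12(\tr\Sigma-n)=\ell(y)+O(\delta)$. Since $(\log q)''=d'$ is bounded, the change of variables formula gives
\[
h(T)-h(T^0)=\int\big(\log q(\alpha)-\log q(a)\big)\dd\pi=\ell(1)+O(\delta).
\]
Now $\delta=h(T)-h(T^0)-\frac12\log\det\Sigma$ and $\log\det\Sigma\le\tr\Sigma-n$. Therefore
\begin{equation}\label{eq:upper}
\ell(1-y)\le C\delta .
\end{equation}

\subsection{Using convexity}
The next lemma follows the symmetrization argument of \cite[Section 2]{O}, where it is carried out for $F=(t/q)^2$.

\begin{lem}\label{lem:energy}
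Let $F\ge0$ be smooth on $\R$, and suppose that $\kappa=F+F'/d$ is positive and nondecreasing. If $G'=d\sqrt\kappa$, then $\E\tr F(A)\ge\|\partial G(A)\|^2$.
\end{lem}

\begin{proof}
Regard $F,G,\kappa$ as functions of $\lambda=q(a)$. Then $\frac{\mathrm d}{\mathrm d\lambda}(\lambda F)=\kappa$ and $\frac{\mathrm d}{\mathrm d\lambda}G=\sqrt\kappa/\lambda$. Write $\Theta=\partial J$ in an eigenbasis of $J$, and let $\bar\kappa_{ij}$ be the mean of $\kappa$ between the eigenvalues $\lambda_i$ and $\lambda_j$. After symmetrization in $i,j$, inequality \eqref{eq:MA} reads
\[
\E\tr F\ge\E\sum_{i,j,r}\frac{\Theta_{ijr}^2}{\lambda_i\lambda_j\lambda_r}\cdot\frac{\lambda_i+\lambda_j}2\,\bar\kappa_{ij}.
\]
For a fixed triple of indices, the three numbers $\frac12(\lambda_i+\lambda_j)-\lambda_r$ sum to zero and are ordered like the numbers $\bar\kappa_{ij}$. By symmetry of $\Theta$ and Chebyshev's sum inequality we may replace $\frac12(\lambda_i+\lambda_j)$ by $\lambda_r$. Finally $\bar\kappa_{ij}/(\lambda_i\lambda_j)\ge G[\lambda_i,\lambda_j]^2$ by the Cauchy--Schwarz inequality.
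\end{proof}

We apply the lemma with a small universal $\eta>0$ and
\[
F=\frac{U(t)}{q^2},\qquad U(y)=y^2-\eta U_1(y),\qquad U_1(y)=\frac{y^3}{1+y}.
\]
Write $\kappa=\kappa_0-\eta\kappa_1$ accordingly. Let $k=t/q$ and $b=k'=1-kd$. By the scalar bounds in \cite[Section 2]{O}, $0<b<\frac12$ and $b'>0$. Hence
\[
\kappa_0=\frac{k(1+b)}d=\frac{1-b^2}{d^2}
\]
is positive with strictly positive derivative on $\R$.

For the tails we use the classical expansions of the Mills ratio, which may be differentiated termwise. As $a\to-\infty$, the functions $t$, $q$, $\kappa_1$ and their derivatives are $O(e^{-a^2/3})$, while $k\sim|a|^{-1}$, $\kappa_0\sim a^{-2}$ and $\kappa_0'\sim2|a|^{-3}$. As $a\to+\infty$, we have $d=a^{-1}+O(a^{-3})$ and $t=a^2/2+\log a+O(1)$, so $\kappa_0\sim\frac34a^2$ and $\kappa_0'\sim\frac32a$. Since $U_1=y^2-y+1-(1+y)^{-1}$, at this end $\kappa_1-\kappa_0$ and its derivative are bounded. At both ends $b'=O(a^{-2})$.

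It follows that $|\kappa_1|\lesssim\kappa_0$ and $|\kappa_1'|\lesssim\kappa_0'$ on $\R$, so the lemma applies once $\eta$ is small. The same expansions show that $F''$ is bounded, that $w=(G')^2=\kappa d^2$ lies between two positive constants, and that $|G''(a)|\lesssim(1+|a|)^{-1}$.

Let $v=aG'-G''$. From $w=Fd^2+F'd$, $d'=qd-1$ and $a=q-d$, integration by parts gives $\E w(x_1)=\E F(x_1)$. That is, $\|\partial G(D)\|^2=\E\tr F(D)$. Expanding $\|\partial G(A)-\partial G(D)\|^2\ge0$ and integrating by parts,
\[
\|\partial G(A)\|^2\ge\E\tr F(D)+2\int v(a)\big(G(\alpha)-G(a)\big)\dd\pi .
\]
Lemma \ref{lem:energy} and \eqref{eq:taylor} now give
\[
\int(F'-2G'v)(a)\,(\alpha-a)\dd\pi\ge-C\delta .
\]
With $U$ and its derivatives evaluated at $t$, we have $F'=U'/q-2Ud/q^2$ and $w=U'd/q-Ud^2/q^2$. Differentiating once more,
\[
F'-2G'v=F'+w'-2aw=d\,(U''-U').
\]
Thus $\ell(U''-U')\ge-C\delta$. Since $U''-U'=2(1-y)-\eta(U_1''-U_1')$, inequality \eqref{eq:upper} yields
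\begin{equation}\label{eq:key}
\ell(U_1''-U_1')\le C\delta .
\end{equation}

\subsection{The marginals}
For $y\ge0$ put
\[
\Psi(y)=U_1'(y)-U_1(y)=y^2\chi(y),\qquad\chi(y)=\frac{3+y-y^2}{(1+y)^2},\qquad\chi'(y)=-\frac{5+3y}{(1+y)^3}<0 .
\]
Extend $\chi$ to a smooth nonincreasing function on $\R$, constant on $(-\infty,-1]$, and extend $\Psi=y^2\chi$ with it. Then $\rho=\Psi-\Psi'$ has bounded second derivative. For a log-concave $X$ with mean one and variance one, define
\[
\Lambda(X)=\E\rho(X)=\int y^2\chi(y)\dd m_X(y).
\]

\begin{lem}\label{lem:scalar}
We always have $\Lambda(X)\ge0$. There is a universal $c_0>0$ such that $\Lambda(X)\gtrsim\e(X)$ whenever $\E(X-\cE)^2\le c_0$ for some coupling.
\end{lem}

\begin{proof}
Assume $\e=\e(X)>0$. By \eqref{eq:moments} the measures $\nu_\pm=y^2m_\pm$ both have mass $\e/2$. For some $y_0$, the measure $\nu_+$ lives on $(-\infty,y_0]$ and $\nu_-$ on $[y_0,\infty)$. Hence
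\[
\Lambda(X)=\int|\chi(y)-\chi(y_0)|\dd(\nu_++\nu_-)\ge0 .
\]
For $c_0$ small, $\E X^2\mathbf 1_{X<1}$ and $\E X^2\mathbf 1_{X>3}$ are bounded below by a universal constant. Recall that $\E X^2=2$ and that $V'$ is nondecreasing. If $y_0\le2$, then
\[
\nu_-((-\infty,3))\le2(V'(3)-1)\lesssim\nu_-([3,\infty)),
\]
so $\Lambda(X)\gtrsim(\chi(2)-\chi(3))\e$. If $y_0>2$, then
\[
\nu_+((1,\infty))\le2(1-V'(1))\lesssim\nu_+((-\infty,1]),
\]
so $\Lambda(X)\gtrsim(\chi(1)-\chi(2))\e$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Integration by parts gives
\[
\E\rho(\cE)=\Psi(0)=0,\qquad\E\rho'(\cE)=\Psi'(0)=0,\qquad\E\,\cE\rho'(\cE)=\E\Psi(\cE)=-U_1(0)=0 .
\]
So the variables $\zeta_i=\rho'(t(x_i))$ are orthogonal to each other and to all $T^0_j$. By Taylor's formula and Proposition \ref{prop:diag},
\[
\sum_i\Lambda(1+N_i)=\sum_i\E\zeta_i(T_i-T^0_i)+\sum_i\E\zeta_i(N_i-T_i)+O(\delta).
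\]
The second sum on the right equals $\sum_{i,j}(I-\Sigma^{1/2})_{ij}\,\E\zeta_i(N_j-T^0_j)$, which is $O(\delta)$ by Bessel's inequality and Proposition \ref{prop:diag}. The first equals $\ell(U_1''-U_1')+O(\delta)$, by \eqref{eq:lin} with $R=\Psi'$. From \eqref{eq:key} we conclude that
\[
\sum_i\Lambda(1+N_i)\lesssim\delta .
\]
By Lemma \ref{lem:scalar}, the indices with $\E(N_i-T^0_i)^2\le c_0$ contribute $O(\delta)$ to $\sum_i\e(1+N_i)$. By Proposition \ref{prop:diag} there are $O(\delta)$ other indices, and by \eqref{eq:tail} each of them contributes $O(1)$. \qed

\end{document}
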